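# The rational topological complexity of pure coformal spaces by a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamoun, Rami and Vandembroucq proved that a pure elliptic coformal space satisfies $\mathrm{cat}_0(S)+L_0(S)\le \mathrm{TC}_0(S)$, where $L_0$ is a certain cup-length. We give a short proof, based on one change of variables, of the stronger inequality $\dim \pi_*(S)\otimes\mathbb Q\le \mathrm{TC}_0(S)$. This matches the known upper bound, so it determines $\mathrm{TC}_0$ for every such space.

## 1. Introduction

### Setting

We work over $\mathbb Q$. Spaces are simply connected CW-complexes of finite type, and "cdga" means commutative differential graded algebra. Throughout, $M=(\Lambda V,d)$ is a minimal Sullivan algebra with $\dim V<\infty$. We write
$$X=V^{\rm even}=\langle x_1,\dots,x_n\rangle,\qquad Y=V^{\rm odd}=\langle y_1,\dots,y_m\rangle,\qquad \chi_\pi=n-m.$$
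The algebra $M$ is *pure* if $dX=0$ and $dY\subset\Lambda X$. It is *coformal* if $dV\subset\Lambda^2V$, and *elliptic* if $\dim H(M)<\infty$. The same words apply to a space with minimal model $M$. Elements of $\Lambda^pX\otimes\Lambda Y$ are said to have *$x$-length* $p$.

Put $C=M\otimes M$, and write $a$ for $a\otimes1$ and $a'$ for $1\otimes a$. Let $I\subset C$ be the kernel of the multiplication $C\to M$. This ideal is generated by the elements $a-a'$ with $a\in V$.

As in [HRV1], $\mathrm{TC}(M)$ is the least $N$ for which the projection $C\to C/I^{N+1}$ has a *homotopy retraction*, and is $\infty$ if there is no such $N$. Having a homotopy retraction means that the projection factors as
$$C\xrightarrow{\ \iota\ }P\xrightarrow[\simeq]{\ \xi\ }C/I^{N+1},\tag{1}$$
where $\iota$ is a relative Sullivan algebra, $\xi$ is a quasi-isomorphism, and some cdga map $r:P\to C$ satisfies $r\iota=\mathrm{id}$.

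Two standard facts translate statements about $M$ into statements about a space $S$ with minimal model $M$. They play the same role in [HRV1].

* **(F1)** $\mathrm{TC}_0(S)=\mathrm{TC}(M)$ (Carrasquel-Vera [C]).
* **(F2)** If $M$ is elliptic and coformal, then $\mathrm{cat}_0(S)=m$ (Félix–Halperin [FH]).

### Previously known results

Let $M$ be pure and coformal. For a homogeneous basis $\mathcal B=\{x_1,\dots,x_n\}$ of $X$, put
$$A=M/(x_1^2,\dots,x_n^2).$$
Let $L(M,\mathcal B)$ be the largest number of classes of odd $x$-length in $H(A)$ whose product is nonzero. Let $L_0(S)$ be the supremum of these numbers over $\mathcal B$. The main theorem of Hamoun, Rami and Vandembroucq is the following.

**Theorem** ([HRV1, Theorems 5.1 and 1.3]). *If $M$ is pure and coformal, then $m+L(M,\mathcal B)\le \mathrm{TC}(M)$ for every $\mathcal B$. In particular, every pure elliptic coformal space satisfies*
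$$\mathrm{cat}_0(S)+L_0(S)\le\mathrm{TC}_0(S).$$

Their proof passes to an auxiliary elliptic extension of $M$ and constructs a cocycle $\Omega$ by adapting Lechuga and Murillo's formula for the fundamental class [LM1]. It then establishes product identities for $\Omega$ and applies Poincaré duality. Finally it returns to $M$ through a theorem on the behaviour of $\mathrm{TC}$ under odd extensions. Hamoun's generalization to higher topological complexity [H] relies on this proof, and I know of no other.

For pure elliptic coformal $M$, the upper bound $\mathrm{TC}(M)\le\dim V$ was proved in [HRV1] under an extra hypothesis, which was removed in [HRV2]. Equality was known when $M$ is formal, when $L(M,\mathcal B)=n$, and for some special families treated by separate computations [HRV1, §5.3].

### What is new

**Theorem A.** *If $M$ is pure and coformal, not necessarily elliptic, then*
$$\mathrm{TC}(M)\ge m+n=\dim V.$$

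**Theorem A contains the theorem above.** The algebra $A$ vanishes in $x$-length greater than $n$, and a class of odd $x$-length has $x$-length at least $1$. Hence $L(M,\mathcal B)\le n$ for every $\mathcal B$. The statement for spaces follows from (F1) and (F2).

The improvement can be strict. In [HRV1, Example 2] one has $m+L(M,\mathcal B)=7$ and $m+n=9$. In fact Theorem A is sharp in every elliptic case.

**Corollary B.** *Every pure elliptic coformal space satisfies*
$$\mathrm{TC}_0(S)=\dim\pi_*(S)\otimes\mathbb Q=2\,\mathrm{cat}_0(S)+\chi_\pi(S).$$

To my knowledge, Theorem A and Corollary B are new. They include all the computations of [HRV1, §5.3].

Section 2 is the entire proof of Theorem A. It uses only the definition of $\mathrm{TC}(M)$, the five lemma and the Künneth formula. Section 3 is not needed for the main theorem. It reproves the known upper bound used in Corollary B, together with the other two theorems in the introduction of [HRV1].

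## 2. Proof of Theorem A

Let $a$ be a cocycle of even degree in a cdga $P$. The algebra $P\otimes\Lambda(e)$ with $de=a$ is the mapping cone of multiplication by $a$. The five lemma therefore gives:

$(*)$ *A quasi-isomorphism of cdgas remains a quasi-isomorphism after adjoining an odd variable that kills a cocycle of the source and its image in the target.*

**Lemma 1.** *Let $D=C\otimes\Lambda(e_1,\dots,e_l)$, where each $e_i$ has odd degree and $de_i\in C$. If $I^kD$ contains a cocycle that is not exact in $D$, then $\mathrm{TC}(M)\ge k$.*

*Proof.* Suppose $N=\mathrm{TC}(M)<k$. Adjoin the $e_i$ to the three algebras in (1), and extend $\iota$, $\xi$ and $r$ by $e_i\mapsto e_i$. Then $\iota$ still has the retraction $r$, and $\xi$ is still a quasi-isomorphism by $(*)$. So the projection $D\to D/I^{N+1}D$ is injective in cohomology. But this projection kills $I^kD$, a contradiction. ∎

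**Lemma 2.** *If $M$ is pure and coformal, it has a non-exact cocycle of $x$-length $n$.*

*Proof.* Put $M_i=M/(x_1^2,\dots,x_i^2)$, so that $M_0=M$. In each $M_i$ the differential raises $x$-length by $2$. We show by descending induction that every $M_i$ has a non-exact cocycle of $x$-length $n$.

In $M_n$, take $x_1\cdots x_n\,y_1\cdots y_m$. It is a cocycle because $M_n$ vanishes in $x$-length greater than $n$. It is not exact because every monomial of a coboundary has fewer than $m$ factors $y_j$.

Given such a cocycle in $M_i$, lift it to $z\in M_{i-1}$ of $x$-length $n$. Then $dz=x_i^2a$ with $a$ of $x$-length $n$. Since $x_i^2\,da=0$ and $x_i$ is not a zero divisor in $M_{i-1}$, the element $a$ is a cocycle. If $a$ is not exact, we are done. Otherwise $a=dh$ with $h$ of $x$-length $n-2$ (where $h=0$ if $n<2$). Then $z-x_i^2h$ is a cocycle of $x$-length $n$, and it is not exact because its image in $M_i$ is not. ∎

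*Proof of Theorem A.* Write $dy_j=b_j(x,x)$, where $b_j(\alpha,\beta)=\sum_{p,q}b_j^{pq}\alpha_p\beta_q$ and $(b_j^{pq})_{p,q}$ is a symmetric rational matrix. In $C$, put
$$s_i=\tfrac12(x_i+x_i'),\qquad t_i=\tfrac12(x_i-x_i').$$
Since $x=s+t$ and $x'=s-t$, we have
$$d\,\frac{y_j+y_j'}2=b_j(s,s)+b_j(t,t),\qquad d\,\frac{y_j-y_j'}2=2\,b_j(s,t).$$
Let $D=C\otimes\Lambda(e_1,\dots,e_n)$ with $de_i=s_i$. Define elements of $D$ of degree $|y_j|$ by
$$w_j=\frac{y_j+y_j'}2-b_j(e,s),\qquad v_j=\frac{y_j-y_j'}2-2\,b_j(e,t).$$
Then
$$dw_j=b_j(t,t),\qquad dv_j=0.$$
The elements $s_i,e_i,t_i,w_j,v_j$ are free generators of $D$, because the substitution has the inverse
$$x=s+t,\quad x'=s-t,\quad y_j=w_j+v_j+b_j(e,s+2t),\quad y_j'=w_j-v_j+b_j(e,s-2t).$$
Hence, as a cdga,
$$D=\Lambda(s,e)\otimes\Lambda(t,w)\otimes\Lambda(v).\tag{2}$$
The first factor has cohomology $\mathbb Q$. The second is a copy of $M$, via $x_i\mapsto t_i$ and $y_j\mapsto w_j$. The third has zero differential.

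Let $\omega(x,y)\in M$ be the cocycle given by Lemma 2. By (2) and the Künneth formula,
$$\omega(t,w)\,v_1\cdots v_m$$
is a non-exact cocycle of $D$. Every $t_i$ and every $v_j$ lies in $ID$, and each monomial of $\omega(t,w)$ has $n$ factors from among the $t_i$. So this cocycle lies in $I^{n+m}D$, and Lemma 1 gives $\mathrm{TC}(M)\ge n+m$. ∎

**Relation to the original argument.** Up to normalization, the cocycles $v_j$ occur in [HRV1, §5.1], where they are adapted from [LM1]. The top class of $A$, and the device of extending a retraction over odd variables, also occur in [HRV1]. There, one extracts a coefficient $\Omega$ from a product of such cocycles and then looks for zero divisors whose product with $\Omega$ is nonzero.

The new step is to remain in $D$ and introduce the $w_j$. The splitting (2) makes non-vanishing automatic, so no coefficient extraction, product identities or duality are needed. It also lets us use any class of $M$, whether or not that class is a product. This is why $L(M,\mathcal B)$ is replaced by $n$.

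## 3. The upper bound and the remaining theorems of [HRV1]

In this section $M$ is pure and elliptic. An *$F_0$-base* of $M$ is an elliptic sub-cdga $\Lambda Z$, where $Z=X\oplus\langle z_1,\dots,z_n\rangle$ and the $z_i\in Y$ are homogeneous and linearly independent.

We use a standard fact [FHT, §32]. Such an algebra $\Lambda Z$ is elliptic if and only if $dz_1,\dots,dz_n$ is a regular sequence in $\Lambda X$. In that case the projection
$$\Lambda Z\to H:=\Lambda X/(dz_1,\dots,dz_n)$$
is a quasi-isomorphism.

Given an $F_0$-base, write $V=Z\oplus U$ with $U=\langle u_1,\dots,u_{m-n}\rangle\subset Y$. Let $c$ be the cup-length of $H$.

**Lemma 3.** *If $M$ has an $F_0$-base, then $\mathrm{TC}(M)\le 2c+m-n$. If moreover $dV\subset\Lambda^kV$, then $c=n(k-1)$.*

*Proof.* By $(*)$, the projection $\varphi:M\to B:=H\otimes\Lambda U$ is a surjective quasi-isomorphism. Hence so is $\varphi\otimes\varphi:C\to B\otimes B$.

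The image of $I$ is generated by the $x_i-x_i'$ and the $u_j-u_j'$. A product of more than $2c$ of the former vanishes in $H\otimes H$. A product of more than $m-n$ of the latter repeats an odd element, so it also vanishes. Thus $\varphi\otimes\varphi$ factors through $C/I^{N+1}$ for $N=2c+m-n$.

Take a relative Sullivan model $C\to P\xrightarrow{\simeq}C/I^{N+1}$. By the lifting lemma [FHT, §14], the composite $P\to C/I^{N+1}\to B\otimes B$ lifts through the surjective quasi-isomorphism $\varphi\otimes\varphi$ to a map $P\to C$ extending $\mathrm{id}_C$. This is the required retraction.

If the $dz_i$ form a regular sequence of word length $k$, the Hilbert series of $H$ with respect to word length is $(1+\tau+\dots+\tau^{k-1})^n$. Hence $c=n(k-1)$. ∎

The next lemma is the quadratic case of the structure theorem of [HRV2].

**Lemma 4.** *If $M$ is also coformal, it has an $F_0$-base.*

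*Proof.* The ring $\Lambda X/(dY)$ is a direct summand of $H(M)$, so it is finite-dimensional. Thus the quadrics $dy_j$ have no nontrivial common zero in $\mathbb C^n$. Write $\mathbb C^n=\bigoplus_aE_a$, where $E_a$ is the coordinate subspace of the variables $x_i$ of cohomological degree $a$.

Only quadrics of cohomological degree $2a$ can be nonzero on $E_a$. So the elements of $d(Y^{2a-1})$ have no nontrivial common zero on $E_a$. We can choose $\dim E_a$ of them with the same property. Indeed, since $\mathbb Q$ is infinite, each can be chosen in turn so that it does not vanish identically on any positive-dimensional component of the zero set of its predecessors in $E_a$. Doing this for every $a$ gives $n$ quadrics $dz_1,\dots,dz_n$, with each $z_i$ homogeneous.

Let $0\ne p\in\mathbb C^n$, and let $p_a$ be its nonzero component with $a$ least. A quadratic monomial of cohomological degree $2a$ either involves only variables of degree $a$ or contains a variable of lower degree. It therefore takes the same value at $p$ and at $p_a$. Hence some $dz_i$ is nonzero at $p$.

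So the $dz_i$ are $n$ forms in $n$ variables with no nontrivial common zero. They therefore form a regular sequence, and in particular the $z_i$ are linearly independent. ∎

*Proof of Corollary B.* Lemmas 3 and 4, with $k=2$, give $\mathrm{TC}(M)\le 2n+(m-n)=m+n$. Theorem A gives the reverse inequality. Now apply (F1) and (F2). ∎

Finally we recover the other two theorems from the introduction of [HRV1], using the same published facts about formality and $\mathrm{cat}_0$ as that paper.

**Proposition 5** ([HRV1, Theorems 1.2 and 1.1]). *Let $S$ be a pure elliptic space with minimal model $M$.*

1. *If $M$ has an $F_0$-base that models a space $R$, then $\mathrm{TC}_0(S)\le2\,\mathrm{cat}_0(R)-\chi_\pi(S)$. If moreover $dV\subset\Lambda^kV$, then $\mathrm{TC}_0(S)\le2\,\mathrm{cat}_0(S)+\chi_\pi(S)$.*
2. *If $S$ is formal, then $\mathrm{TC}_0(S)=2\,\mathrm{cat}_0(S)+\chi_\pi(S)$.*

*Proof.* (1) The first claim follows from Lemma 3, because $c\le\mathrm{cat}_0(R)$. An elliptic space with $dV\subset\Lambda^kV$ has $\mathrm{cat}_0(S)=m+n(k-2)$ by [LM2]. In that case the bound of Lemma 3 is
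$$2n(k-1)+m-n=2\,\mathrm{cat}_0(S)+\chi_\pi(S).$$

(2) A formal pure elliptic model is isomorphic to a product $(\Lambda Z,d)\otimes(\Lambda U,0)$ in which $\Lambda Z$ is an $F_0$-base [A, Lemma 1.5]. The rational category of a formal space equals its cup-length [FHT], so $\mathrm{cat}_0(S)=c+m-n$. By Lemma 3, it remains to prove $\mathrm{TC}(M)\ge2c+m-n$.

In characteristic zero, the $c$-th powers of linear forms span $\Lambda^cX$. So there is $\ell\in X$, not necessarily homogeneous, with $\ell^c\ne0$ in $H$. Since $\ell^{c+1}=0$ in $H$, in $H(C)$ we have
$$(\ell-\ell')^{2c}\prod_j(u_j-u_j')=(-1)^c\binom{2c}{c}\,\ell^c(\ell')^c\prod_j(u_j-u_j')\ne0.$$
Some homogeneous component of the left side is therefore a non-exact cocycle in $I^{2c+m-n}$. Apply Lemma 1 with $D=C$. ∎
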